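# Sharp local minimax rates for functionals of ill-posed inverse problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graham and Rotnitzky (2026) proved that a linear functional of the solution of an ill-posed conditional moment equation is Hellinger discontinuous. They also proved that a norm bound on the solution restores continuity, and that uniqueness or a bounded $\beta$-source condition then restores pathwise differentiability. We show that none of these assumptions permits uniformly consistent estimation on any Hellinger ball, and we determine the size of the obstruction. On a ball of radius $\varepsilon$ the minimax risk has order
$$\min(\varepsilon,n^{-1/2})+\varepsilon^{1+\min(\beta,1)},$$
where $\beta=0$ denotes the norm bound alone. For $0<\beta<1$, the finite-sample upper bound requires polynomial decay of the singular values. We also determine all scores and path derivatives of the norm-bounded models. This proves two conjectures of Graham and Rotnitzky on non-differentiability and turns their tangent-space inclusion under uniqueness into an equality.

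## 1. Setting and previous results

We use the framework of Graham and Rotnitzky [GR]. Let $O=(W,X,Z,D)$, where $D$ takes finitely many values, called *levels*. Let $\lambda=\lambda_W\otimes\lambda_X\otimes\lambda_Z\otimes\lambda_D$ be a product of Borel probability measures on bounded subsets of Euclidean spaces. Throughout, $X$ and $Z$ are continuous, meaning that $\lambda_X$ and $\lambda_Z$ are atomless.

Fix $0<\ell<L<\infty$. A law $P$ is *admissible* if its $\lambda$-density satisfies $\ell<\operatorname{ess\,inf}p\le\operatorname{ess\,sup}p<L$. Write $Pf=E_Pf$, and let $H$ be Hellinger distance. The *margins* of $P$ are the laws of $(W,X,D)$ and $(W,Z,D)$.

Two linear maps are given: $\tilde m(h)=\tilde m(W,X,D;h)$ for functions $h(X,D)$, and $m(q)=m(W,Z,D;q)$ for functions $q(Z,D)$. Let $\alpha_P$ and $r_P$ be the $L^2(P)$ Riesz representers of $h\mapsto P\tilde m(h)$ and $q\mapsto Pm(q)$. They depend only on the margins. Put $\mathcal E_Ph=E_P[h\mid Z,D]$ and $|T|=(T^*T)^{1/2}$. The target is
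$$\varphi(P)=P\tilde m(h)=Pm(q),\qquad\text{where}\quad \mathcal E_Ph=r_P,\quad \mathcal E_P^*q=\alpha_P .$$
These are the primal and dual equations. Their minimum-norm solutions are $h_P^\dagger$ and $q_P^\dagger$. We consider three kinds of model.

* The baseline model $\mathcal P$ consists of the admissible laws whose representers exist and satisfy $r_P\in\operatorname{ran}|\mathcal E_P^*|^{1+\beta_h}$ and $\alpha_P\in\operatorname{ran}|\mathcal E_P|^{1+\beta_q}$. Here $\beta_h,\beta_q\ge0$ are arbitrary and fixed.
* $\mathcal M_0\subset\mathcal P$ requires $\|h_P^\dagger(\cdot,d)\|_{L^2(P_{X|d})}<C_h$ and $\|q_P^\dagger(\cdot,d)\|_{L^2(P_{Z|d})}<C_q$ for all $d$. Here $C_h<\infty$ and $C_q\le\infty$. The cases $C_q=\infty$ and $C_q<\infty$ are the two norm-bounded models of [GR].
* For $\beta>0$, $\mathcal M_\beta\subset\mathcal M_0$ requires $h_P^\dagger=|\mathcal E_P|^\beta\omega$ for some $\omega$ with $\|\omega\|_{L^2(P)}<C_\beta$.

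A level $d$ is *nondegenerate* at $P_0$ if neither $\alpha_{P_0}(\cdot,d)$ nor $r_{P_0}(\cdot,d)$ is constant. It is *idle* if $\alpha_P(\cdot,d)=r_P(\cdot,d)=0$ for every admissible $P$, as for nonrespondents in the shadow-variable model.

For $i=1,2$, condition **(M$i$)** says that $m$ and $\tilde m$ are bounded from $L^i(\lambda)$ to $L^i(\lambda)$. Condition (M1) is Assumption 6 of [GR]. Both conditions hold in their three examples: instrumental variables with a bounded weight, proximal causal inference, and shadow variables.

The strongest previous results I know for these models are the following, from [GR].

1. Under (M1), if $P_0$ has a nondegenerate level, then $\varphi$ is unbounded on every Hellinger neighbourhood of $P_0$ in $\mathcal P$ (Theorem 1).
2. If the representers are continuous, $\varphi$ is continuous on $\mathcal M_0$. No rate is given (Theorem 3).
3. Pathwise differentiability on $\mathcal M_0$ fails under non-uniqueness, provided there are bounded null vectors and, in one case, the singular functions satisfy sup-norm summability conditions (Theorems 4 and 5). The authors conjecture that these provisos are unnecessary.
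4. With differentiable representers, $\varphi$ is pathwise differentiable on $\mathcal M_0$ if $\mathcal E_{P_0}$ is injective, and on $\mathcal M_\beta$ if $\beta>0$ (Theorem 6). The tangent space is contained in the space found for smooth solution paths in [ST, CS] (Theorem 7). Equality is left open.

Earlier, Smucler, Robins and Rotnitzky [SRR] found, in a model without norm bounds, a law outside the model near which the target takes every value. Bennett et al. [B] obtain root-$n$ normality under source conditions together with complexity restrictions on function classes. Breunig and Johannes [BJ] obtain minimax rates over ellipsoids in a fixed basis. Minimax risk over balls around a pilot is studied in [BKW] for functionals that involve no ill-posed equation.

## 2. New results

Put $\bar\beta=\min(\beta,1)$ and $\mathcal B_\beta(\varepsilon)=\{P\in\mathcal M_\beta:H(P,P_0)\le\varepsilon\}$. Constants $c,C,\varepsilon_0>0$ may depend on $P_0$ and the model, but not on $n$ or $\varepsilon$.

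**Theorem 1.** *Let $P_0\in\mathcal P$ have a nondegenerate level. Neither (M1) nor (M2) is assumed.*

*(a) For every $y\in\mathbb R$ there are $P_j\in\mathcal P$ with $\varphi(P_j)=y$ and $H(P_j,P_0)\to0$.*

*(b) Let $\beta\ge0$ and $P_0\in\mathcal M_\beta$. For $0<\varepsilon\le\varepsilon_0$ there is a closed interval $I_\varepsilon$, of length $c\varepsilon^{1+\bar\beta}$ and with endpoint $\varphi(P_0)$, with the following property. For each $y\in I_\varepsilon$ there are $P_j\in\mathcal B_\beta(\varepsilon)$ such that $\varphi(P_j)=y$ and*
$$\lim_{j\to\infty}P_j^n(S)=P_0^n(S)\qquad\text{for every $n$ and every event $S$.}$$

*In both parts, every $P_j$ has the margins of $P_0$.*

Part (a) strengthens the conclusion of [GR, Theorem 1] and removes its assumption on $m$ and $\tilde m$. Part (b) extends the impossibility of uniform inference to all the restricted models.

Indeed, if a confidence set $C_n$ has coverage $1-\delta$ on $\mathcal B_\beta(\varepsilon)$, then $P_0^n(y\in C_n)\ge1-\delta$ for every $y\in I_\varepsilon$. Its expected Lebesgue measure under $P_0$ is therefore at least $(1-\delta)c\varepsilon^{1+\bar\beta}$, for every $n$.

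Next, suppose $\sqrt n(\hat\varphi-\varphi(P_0))\rightsquigarrow N(0,\varsigma^2)$ under $P_0$, with $\varsigma>0$. Apply (b) at the far endpoint of $I_\varepsilon$ with $\varepsilon=M/\sqrt n$. The worst-case coverage of $\hat\varphi\pm z\varsigma/\sqrt n$ on $\mathcal B_0(M/\sqrt n)$ is then asymptotically at most
$$\Phi(z-cM/\varsigma)-\Phi(-z-cM/\varsigma).$$
This is below the nominal level for every $M>0$ and tends to zero as $M\to\infty$. It holds even when $\mathcal E_{P_0}$ is injective and $\varphi$ is pathwise differentiable.

Define the local minimax risk
$$R_n(\varepsilon)=\inf_{\hat\varphi}\ \sup_{P\in\mathcal B_\beta(\varepsilon)}E_{P^n}|\hat\varphi-\varphi(P)|.$$
As usual for local risks, the estimator may depend on $P_0$ and $\varepsilon$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $\mathcal E_{P_0}$.

**Theorem 2.** *Let $\beta\ge0$, let $P_0\in\mathcal M_\beta$ have a nondegenerate level, and let $0<\varepsilon\le\varepsilon_0$.*

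*(a) For every $n$,*
$$R_n(\varepsilon)\ge c\{\min(\varepsilon,n^{-1/2})+\varepsilon^{1+\bar\beta}\}.$$

*(b) Under (M2), $|\varphi(P)-\varphi(P_0)|\le CH(P,P_0)$ for all $P\in\mathcal M_0$, and $\lim_nR_n(\varepsilon)\le C\varepsilon^{1+\bar\beta}$.*

*(c) Assume (M2). If $0<\beta<1$, assume also that $\sigma_i=O(i^{-1/(2\beta)})$. Then for every $n$,*
$$R_n(\varepsilon)\le C\{\min(\varepsilon,n^{-1/2})+\varepsilon^{1+\bar\beta}\}.$$

Thus, under (M2), the exponent in Theorem 1(b) is optimal for every $\beta$ and every such $P_0$. Under the hypotheses of (c), the root-$n$ rate is uniformly attainable on $\mathcal B_\beta(\varepsilon_n)$ exactly when $\varepsilon_n=O(n^{-1/(2+2\bar\beta)})$. I do not determine the finite-$n$ rate when $0<\beta<1$ and the decay condition fails.

For the last theorem, a *path* is a family $\{P_t:0\le t<t_0\}\subset\mathcal M_0$ that is quadratic mean differentiable at $P_0$, as in [GR]. Put $\psi_{h,q}=\tilde m(h)+m(q)-hq$.

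Call $(h,q)$ *compatible* with $s\in L_0^2(P_0)$ if $h$ and $q$ solve the two equations at $P_0$, their norms at each level are at most $C_h$ and $C_q$, and the following hold:

* **(C1)** $P_0[s\{m(v)-hv\}]=0$ for all $v\in\ker\mathcal E_{P_0}^*$.
* **(C2)** If $C_q<\infty$, then $P_0[s\{\tilde m(u)-uq\}]=0$ for all $u\in\ker\mathcal E_{P_0}$.

**Theorem 3.** *Assume (M1) and (M2). Let $P_0\in\mathcal M_0$, with every level nondegenerate or idle. Then $s$ is the score of a path if and only if some pair is compatible with $s$. Over all paths with score $s$, the limit points of $\{\varphi(P_t)-\varphi(P_0)\}/t$ as $t\downarrow0$ are exactly*
$$\{P_0(s\psi_{h,q}):(h,q)\text{ is compatible with }s\}.$$
*Each of these values is the derivative along some path with score $s$.*

**Corollary 4.** *Let $P_0\in\mathcal M_0$, and let $\mathcal E_d$ be the block of $\mathcal E_{P_0}$ at level $d$.*

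*(a) Suppose that at some nondegenerate level $\ker\mathcal E_d\ne\{0\}$, and that either $C_q=\infty$ or $\ker\mathcal E_d^*\ne\{0\}$. Then $\varphi$ is not pathwise differentiable at $P_0$ in $\mathcal M_0$. No other assumption is needed.*

*(b) Under the hypotheses of Theorem 3, $\varphi$ is pathwise differentiable in every other case.*

*(c) Under those hypotheses, if $C_q=\infty$ and $\mathcal E_{P_0}$ is injective, the tangent set equals the closed linear space defined by (C1) with $h=h_{P_0}^\dagger$.*

Part (a) proves the conjectures accompanying [GR, Theorems 4 and 5]. Part (c) gives equality in the injective case of [GR, Theorem 7].

**Sources of ideas.** Rotating a singular pair into a null pair is the device of [GR]. Step-function approximation appears in [CSS, SRR]. Obstructing estimation by oscillating alternatives is classical [LS, RB]. The estimator in Section 5 is in the spirit of higher-order bias correction [R]. The main new tools are a finite-rank approximation that preserves both margins and both solutions, a rotation that is invisible in the weak limit, and a multiscale estimator analysed in a weak error norm.

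## 3. Preliminaries

Let $\mathbb H=L^2(P_{0;X,D})$ and $\mathbb Q=L^2(P_{0;Z,D})$. Using these fixed inner products, define
$$\langle K_Ph,q\rangle=P(hq),\qquad\langle a_P,h\rangle=P\tilde m(h),\qquad\langle b_P,q\rangle=Pm(q).$$
The equations at $P$ become $K_Ph=b_P$ and $K_P^*q=a_P$. At $P_0$ the three objects are $K=\mathcal E_{P_0}$, $\alpha=\alpha_{P_0}$ and $r=r_{P_0}$.

If $h_P$ is any primal solution at $P$ and $q$ is any dual solution at $P_0$, direct expansion gives
$$\varphi(P)-\varphi(P_0)=\langle a_P-\alpha,h_P\rangle+\langle b_P-r,q\rangle-\langle(K_P-K)h_P,q\rangle.\tag{1}$$

When working at a single level $d$, we put $\pi=P_0(D=d)$, $\mu=P_{0;X|d}$ and $\nu=P_{0;Z|d}$, and use the inner products of $L^2(\mu)$ and $L^2(\nu)$. The block of $K_P$ has the bounded kernel
$$p(x,z,d)/\{p_0(d)\,p_0(x|d)\,p_0(z|d)\}.$$
Hence $K_P$ and $K_P^*$ are Hilbert–Schmidt and map $L^2$ boundedly into $L^\infty$. For admissible laws, all $L^2$ norms are uniformly equivalent, $H(P,P_0)\asymp\|p-p_0\|_{L^2(\lambda)}$, and $\|K_P-K\|\le CH(P,P_0)$. If $P$ has the margins of $P_0$, then $K_P=\mathcal E_P$.

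Write $g\otimes f$ for the operator $h\mapsto\langle f,h\rangle g$, and identify operators with their kernels. We use two facts repeatedly.

* Call a kernel $\Delta$ *doubly centred* if $\Delta1=0$ and $\Delta^*1=0$. Adding $1\{D=d\}p_0(d)p_0(x|d)p_0(z|d)\Delta(x,z)$ to $p$ adds $\Delta$ to the block of $K_P$ and preserves the margins. It preserves admissibility if $\|\Delta\|_\infty$ is small.
* If a block has finite rank and both equations are solvable there, then the range conditions defining $\mathcal P$ hold there for all $\beta_h,\beta_q$.

**Lemma 5 (interpolation).** *Let $(f_i)$ and $(g_j)$ be finite linearly independent families in the $L^2$ spaces of two probability measures. Let $y_i,x_j$ be bounded functions with $\langle y_i,g_j\rangle=\langle f_i,x_j\rangle$ for all $i,j$. Then there is a finite-rank kernel $\Delta$ with $\Delta f_i=y_i$, $\Delta^*g_j=x_j$, and*
$$\|\Delta\|_k\le C\Big(\sum_i\|y_i\|_k+\sum_j\|x_j\|_k\Big),\qquad k=2,\infty.$$
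*The constant is uniform under sufficiently small $L^2$ perturbations of $(f_i)$ and $(g_j)$.*

*Proof.* Since $L^\infty$ is dense in $L^2$, there are bounded biorthogonal families $(f_i^\sharp)$ and $(g_j^\sharp)$. Take
$$\Delta=\sum_iy_i\otimes f_i^\sharp+\sum_jg_j^\sharp\otimes x_j-\sum_{i,j}\langle y_i,g_j\rangle\,g_j^\sharp\otimes f_i^\sharp .$$
For perturbed families, biorthogonal families in the same spans are obtained by inverting matrices close to the identity. ∎

**Lemma 6 (finite-rank approximation).** *Let $P$ be admissible and fix a level. Let $F$ and $G$ be finite-dimensional spaces of square-integrable functions of $x$ and of $z$. There are admissible laws $P_j$, with the margins of $P$ and equal to $P$ on the other levels, such that*
$$\|p_j-p\|_2\to0,\quad\liminf_j\operatorname{ess\,inf}p_j\ge\operatorname{ess\,inf}p,\quad\limsup_j\operatorname{ess\,sup}p_j\le\operatorname{ess\,sup}p.\tag{2}$$
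*At the fixed level, $K_{P_j}$ has finite rank, $K_{P_j}=K_P$ on $F$, and $K_{P_j}^*=K_P^*$ on $G$.*

*Proof.* Suppress $d$. All integrals in this proof are with respect to the factors of $\lambda$. Enlarge $F$ and $G$ to contain the constants, and take bases with $f_1=1$ and $g_1=1$.

Fix $\delta\in(0,1)$. Let $\Pi^X$ and $\Pi^Z$ average in $x$ and in $z$ over finite partitions. By martingale convergence, these can be chosen so that
$$\|\Pi^Xp-p\|_1\le\delta^3,\qquad\|\Pi^Xf_i-f_i\|_1\le\delta,\qquad\|\Pi^Zg_j-g_j\|_1\le\delta .$$
The set $S=\{(w,x):\int|\Pi^Xp-p|\,dz>\delta\}$ has measure at most $\delta^2$. Denote its sections by $S^x$ and $S_w$. Then $A=\{x:\lambda_W(S^x)>\delta\}$ and $B=\{w:\lambda_X(S_w)>\delta\}$ have measure at most $\delta$. Define
$$p^{(1)}=\begin{cases}\Pi^Zp&\text{if }x\in A,\\ p&\text{if }x\notin A\text{ and either }(w,x)\in S\text{ or }w\in B,\\ \Pi^Xp&\text{otherwise.}\end{cases}$$
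This function lies between the essential bounds of $p$, and $\|p^{(1)}-p\|_1=O(\delta)$. We claim that
$$\Big\|\int(p^{(1)}-p)g_j\,dz\Big\|_\infty+\Big\|\int(p^{(1)}-p)f_i\,dx\Big\|_\infty=O(\sqrt\delta).\tag{3}$$

Consider the first integral. If $x\in A$, it equals $\int p(\Pi^Zg_j-g_j)\,dz$, of size at most $L\delta$. If $x\notin A$, then $\int|p^{(1)}-p|\,dz\le\delta$, and Cauchy–Schwarz gives the bound $\sqrt{L\delta}\,\|g_j\|_2$.

Consider the second integral. If $w\in B$, then $p^{(1)}=p$ off $A$, which gives the bound $L\sqrt\delta\,\|f_i\|_2$. If $w\notin B$, then $p^{(1)}=\Pi^Xp$ off $A\cup S_w$, which gives $L\delta+L\sqrt{2\delta}\,\|f_i\|_2$. This proves (3).

We now make three corrections, each of sup norm $O(\sqrt\delta)$.

First, let $k=\int p\,dw$ and $k^{(1)}=1_A\Pi^Zk+1_{A^c}\Pi^Xk$. The kernel $k^{(1)}$ has finite rank. It equals $\int p^{(1)}dw$ for $x\in A$. For $x\notin A$ the two differ by at most $2L\delta$, because $p^{(1)}=\Pi^Xp$ unless $w\in S^x\cup B$. Put $p^{(2)}=p^{(1)}+k^{(1)}-\int p^{(1)}dw$.

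Second, let $e=p^{(2)}-p$ and put
$$p^{(3)}=p^{(2)}-\int e\,dx-\int e\,dz+\iint e\,dx\,dz.$$
This correction is $O(\sqrt\delta)$ by (3), and it restores both margins. The kernel $k^{(3)}=\int p^{(3)}dw$ still has finite rank.

Third, apply Lemma 5 with $y_i=\int(k-k^{(3)})f_i\,dx$ and $x_j=\int(k-k^{(3)})g_j\,dz$. These functions satisfy its hypothesis by Fubini's theorem, are uniformly $O(\sqrt\delta)$ by (3), and have $y_1=x_1=0$. The density $p^{(3)}+\Delta$ has all the required exact properties. Let $\delta\to0$. ∎

## 4. Lower bounds

Fix a nondegenerate level, and let $E:L^2(\mu)\to L^2(\nu)$ be the block of $K$. In this section $h,q$ are the minimum-norm solutions at this level. If $\beta>0$, $\omega$ is the minimum-norm solution of $h=|E|^\beta\omega$. The other levels and the margins are never changed.

We have $E1=1$ and $E^*1=1$. Both $\alpha$ and $h$ are nonconstant and orthogonal to $\ker E$. So each has a nonzero coefficient on a right singular function that is orthogonal to $1$ and has a positive singular value. Let $F$ be the span of these one or two singular functions, and let $G=EF$. Both spaces consist of bounded functions, and
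$$E=1\oplus A\oplus T,$$
where $A:F\to G$ is invertible and $T$ acts between the remaining orthogonal complements. Subscripts $F,G$ denote components in the middle block, and primes denote components in the last block.

The components $\alpha_F$, $h_F$, $r_G=Ah_F$ and $q_G=(A^*)^{-1}\alpha_F$ are nonzero. Choose unit vectors $e\in F$ and $f\in G$ such that
$$\langle\alpha,e\rangle\langle h,e\rangle\ne0,\qquad\langle r,f\rangle\langle q,f\rangle\ne0 .$$

### Step 1: make the last block finite rank

**Lemma 7.** *There are laws $\bar P_j$, converging to $P_0$ in the sense of (2), whose block is $1\oplus A\oplus T_j$ with $T_j$ of finite rank. The equations $T_jx=r'$ and $T_j^*x=\alpha'$ are solvable, and their minimum-norm solutions satisfy*
$$\limsup\|h_j'\|\le\|h'\|,\qquad\limsup\|q_j'\|\le\|q'\|,\qquad\langle\alpha',h_j'\rangle\to\langle\alpha',h'\rangle .$$
*If $P_0\in\mathcal M_\beta$ with $\beta>0$, we can also arrange that $h_j'=|T_j|^\beta\omega_j'$, with $\omega_j'\perp\ker T_j$ and $\limsup\|\omega_j'\|\le\|\omega'\|$.*

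*Proof.* Apply Lemma 6 to $\operatorname{span}(1,F,h')$ and $\operatorname{span}(1,G,q')$. This gives the block form, with $T_jh'=r'$ and $T_j^*q'=\alpha'$. The kernels of $T_j$ are uniformly bounded, and $\|T_j-T\|\to0$.

Passing to minimum-norm solutions does not increase norms. It does not change the inner product with $\alpha'$, since $\alpha'\in\operatorname{ran}T_j^*$. So only the last assertion remains. If $r'=0$ it is trivial, so assume $r'\ne0$.

Uniform polynomial approximation of $x^{\beta/2}$ on $[0,1]$ gives $|T_j|^\beta\to|T|^\beta$ in operator norm. Thus $|T_j|^\beta\omega'\to h'$. Since $T_jh'=r'$ and the kernels are uniformly bounded,
$$r_j:=T_j|T_j|^\beta\omega'\to r'\quad\text{in }L^\infty.$$
Put $y_j=r_j/\|r_j\|$ and $y=r'/\|r'\|$. Let $R_x=I-2x\otimes x/\|x\|^2$ denote reflection. The orthogonal map $V_j=R_{y_j+y}R_{y_j}$ sends $y_j$ to $y$. Moreover,
$$V_jT_j-T_j=(R_{y_j+y}-R_{y_j})R_{y_j}T_j .$$
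This kernel is doubly centred, and it tends to zero uniformly because $y_j\to y$ in $L^\infty$. We may therefore replace $T_j$ by $V_jT_j$ and keep (2).

The replacement does not change $|T_j|$. The new primal equation is solved by $|T_j|^\beta(c_j\omega')$, where $c_j=\|r'\|/\|r_j\|\to1$. The new dual equation is solved by $V_jq'$. Projecting off the null spaces finishes the proof. ∎

In particular, $\bar P_j\in\mathcal P$ and $\varphi(\bar P_j)\to\varphi(P_0)$.

### Step 2: find oscillating null vectors

Let $E_j=1\oplus A\oplus T_j$. Since $\mu$ is atomless, $L^2(\mu)$ contains an orthonormal sequence of $\pm1$-valued functions. For fixed $j$, the space $(\ker E_j)^\perp$ is finite dimensional and consists of bounded functions. The projections of the sequence onto this space therefore tend to zero in $L^\infty$.

Take a term of index at least $j$ whose projection has sup norm at most $1/(j+3)$. Subtract the projection and normalize. This gives unit vectors
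$$u_j\in\ker E_j,\qquad\|u_j\|_\infty\le2,\qquad u_j\rightharpoonup0 .$$
Choose $v_j\in\ker E_j^*$ in the same way. Then $u_j$ is orthogonal to $1$, $F$ and $\alpha$, and $v_j$ is orthogonal to $1$, $G$ and $r$.

### Step 3: rotate without changing the weak limit

Drop the index on $u_j$ and $v_j$. Let $\xi,\zeta$ and $\sigma>0$ be small. Let $U$ be the rotation of $F\oplus\mathbb Ru$ that fixes $F\ominus\mathbb Re$ and satisfies
$$Ue=\sqrt{1-\xi^2}\,e-\xi u,\qquad Uu=\xi e+\sqrt{1-\xi^2}\,u.$$
Define $V$ on $G\oplus\mathbb Rv$ in the same way from $(f,v,\zeta)$. The compressions $\bar U,\bar V$ to $F,G$ are positive definite, with $\bar U^2=I-\xi^2e\otimes e$ and $\bar V^2=I-\zeta^2f\otimes f$. Set
$$B=\bar V^{-1}(A-\sigma\xi\zeta\,f\otimes e)\bar U^{-1},\qquad\tilde A=V(B\oplus\sigma\,v\otimes u)U^* .$$
Replace the block $A\oplus0$ of $E_j$ on $F\oplus\mathbb Ru$ by $\tilde A$, and call the resulting law $P_j(\xi,\zeta,\sigma)$.

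The operator $B$ is chosen so that the compression of $\tilde A$ from $F$ to $G$ is
$$\bar VB\bar U+\sigma\xi\zeta\,f\otimes e=A.$$
Hence the added kernel has the form
$$g\otimes u_j+v_j\otimes g'+c'\,v_j\otimes u_j,\qquad g\in G,\quad g'\in F,\tag{4}$$
with $\|g\|+\|g'\|+|c'|\le C(|\xi|+|\zeta|+\sigma)$. It is doubly centred, and its sup norm obeys the same type of bound uniformly in $j$. Thus the law is admissible for small parameters and large $j$. Since $\tilde A$ is invertible and the whole block has finite rank, the law belongs to $\mathcal P$.

In the new block, the primal solution, dual solution and source representer are
$$\begin{aligned}\tilde h&=U\big(B^{-1}\bar Vr_G+\sigma^{-1}\zeta\langle r,f\rangle u\big),\\ \tilde q&=V\big((B^*)^{-1}\bar U\alpha_F+\sigma^{-1}\xi\langle\alpha,e\rangle v\big),\\ \tilde\omega&=U\big(|B|^{-\beta}B^{-1}\bar Vr_G+\sigma^{-1-\beta}\zeta\langle r,f\rangle u\big).\end{aligned}\tag{5}$$
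It follows that
$$\langle\alpha_F,\tilde h\rangle=\big\langle\bar U^2\alpha_F,(A-\sigma\xi\zeta f\otimes e)^{-1}\bar V^2r_G\big\rangle+\frac{\xi\zeta}{\sigma}\langle\alpha,e\rangle\langle r,f\rangle .$$
Therefore $\varphi(P_j(\xi,\zeta,\sigma))=\varphi(\bar P_j)+\Gamma(\xi,\zeta,\sigma)$, where $\Gamma$ is continuous, does not depend on $j$, and satisfies
$$\Gamma(\xi,\zeta,\sigma)=c_1\frac{\xi\zeta}{\sigma}-c_2\xi^2+O(\zeta^2+\sigma|\xi\zeta|).\tag{6}$$
Both $c_1=\pi\langle\alpha,e\rangle\langle r,f\rangle$ and $c_2=\pi\langle\alpha,e\rangle\langle h,e\rangle$ are nonzero.

### Proof of Theorem 1

(a) Take $(\xi,\zeta,\sigma)=(1/j,\theta/j,1/j^2)$. Uniformly for bounded $\theta$, the laws converge to $P_0$ in Hellinger distance and the target converges to $\varphi(P_0)+c_1\theta$. The intermediate value theorem gives a bounded sequence $\theta_j$ for which the target equals $y$ for all large $j$.

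(b) For $t>0$ take
$$\sigma=t,\qquad\xi=\kappa t,\qquad\zeta=\begin{cases}\kappa t^{1+\beta}&\text{if }\beta<1,\\0&\text{if }\beta\ge1.\end{cases}$$
Write $P_{j,t}$ and $\Gamma(t)$ for the resulting law and increment.

In (5), the coefficients of $u$ and $v$ are $O(\kappa)$. The other components inside the parentheses tend to $h_F$, $q_G$ and $\omega_F$ as $t\to0$. The norm constraints are strict at $P_0$. By Lemma 7, we can therefore fix $\kappa>0$ and $t_0>0$ so that $P_{j,t}\in\mathcal M_\beta$ for all $t\le t_0$ and all large $j$.

We have $H(P_{j,t},P_0)\le Ct+o(1)$ as $j\to\infty$. Put $t_\varepsilon=\varepsilon/(2C)$. For large $j$, all $P_{j,t}$ with $t\le t_\varepsilon$ lie in $\mathcal B_\beta(\varepsilon)$. By (6), $\Gamma(0+)=0$ and $|\Gamma(t_\varepsilon)|\ge2c\varepsilon^{1+\bar\beta}$ for small $\varepsilon$.

Let $I_\varepsilon$ extend from $\varphi(P_0)$ a distance $c\varepsilon^{1+\bar\beta}$ in the direction of $\Gamma(t_\varepsilon)$. For $y=\varphi(P_0)$, take $P_j=P_0$. For any other $y\in I_\varepsilon$ and large $j$, the intermediate value theorem gives $t_j\le t_\varepsilon$ with $\varphi(P_{j,t_j})=y$. Put $P_j=P_{j,t_j}$.

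The kernels (4) tend weakly to zero. Hence $p_j\rightharpoonup p_0$ in $L^2(\lambda)$. For fixed $n$, the densities $p_j^{\otimes n}$ are bounded, and their integrals against product functions converge. Thus $p_j^{\otimes n}\rightharpoonup p_0^{\otimes n}$ in $L^2(\lambda^n)$. Testing against indicators completes the proof. ∎

**Remark.** Assuming uniqueness throughout the model would not help. The two null spaces of the block of $P_j$ have finite codimension and admit orthonormal bases $(u^{(i)})$ and $(v^{(i)})$ of bounded functions. Add $\sum_i\delta_i\,v^{(i)}\otimes u^{(i)}$ with sufficiently small $\delta_i>0$. The block and its adjoint become injective, while the minimum-norm solutions, source representers and target are unchanged.

### Proof of Theorem 2(a)

Let $y$ be the far endpoint of $I_\varepsilon$. For any estimator, Theorem 1(b) and truncation of the loss give
$$\liminf_jE_{P_j^n}|\hat\varphi-y|\ge E_{P_0^n}|\hat\varphi-y|.$$
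Since also $P_0\in\mathcal B_\beta(\varepsilon)$, the triangle inequality gives $R_n(\varepsilon)\ge|y-\varphi(P_0)|/2=c\varepsilon^{1+\bar\beta}/2$.

For the other term, replace $A$ by $A+tf\otimes e$ in $E$. For small $t$ this finite block stays invertible, so the resulting law $P_t$ lies in $\mathcal M_\beta$. We have $H(P_t,P_0)\le Ct$ and
$$\varphi(P_t)-\varphi(P_0)=-\pi t\langle q,f\rangle\langle h,e\rangle+O(t^2).$$
Take $t$ to be a small multiple of $\min(\varepsilon,n^{-1/2})$. Then $P_t\in\mathcal B_\beta(\varepsilon)$ and $\mathrm{TV}(P_t^n,P_0^n)\le\sqrt{2n}\,H(P_t,P_0)\le1/2$. Le Cam's two-point inequality gives $R_n(\varepsilon)\ge|\varphi(P_t)-\varphi(P_0)|/4$. Averaging the two lower bounds proves (a). ∎

## 5. Upper bounds

We prove Theorem 2(b) and (c). Assume (M2). Fix $P\in\mathcal B_\beta(\varepsilon)$, and write $h=h_P^\dagger$ and $q=q_{P_0}^\dagger$. Then $\|h\|\le C$.

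Because $D$ is finite and $\lambda$ is a product measure, $\|gv\|_{L^2(P)}\le C\|g\|\|v\|$ for $g\in\mathbb H$ and $v\in\mathbb Q$. Cauchy–Schwarz also gives
$$\|a_P-\alpha\|+\|b_P-r\|+\|K_P-K\|\le CH(P,P_0).\tag{7}$$
Equations (1) and (7) prove the Lipschitz bound in (b). The constant estimator $\varphi(P_0)$ therefore has risk at most $C\varepsilon$. This settles $\beta=0$, so assume $\beta>0$.

### A tail bound in the basis of $P_0$

Let $(\sigma_i,u_i,v_i)$ be a singular system of $K$, so that $Ku_i=\sigma_iv_i$. Put $\tau_k=2^{-k}$. Let $\Pi_k$ project onto $\operatorname{span}\{u_i:\sigma_i>\tau_k\}$, and let $N_k$ be its rank. We claim that
$$\|(I-\Pi_k)h\|\le C(\tau_k+\varepsilon)^{\bar\beta}.\tag{8}$$

Since $\mathcal E_P$ is a contraction, $h=|\mathcal E_P|^{\bar\beta}\omega$ with $\|\omega\|_{L^2(P)}\le C_\beta$. Let $\rho=p_0(x,d)/p(x,d)$. Hölder's inequality in the spectral representation of $|\mathcal E_P|$ gives
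$$|\langle h,g\rangle|=\big|\langle\omega,|\mathcal E_P|^{\bar\beta}(\rho g)\rangle_{L^2(P)}\big|\le C\|\mathcal E_P(\rho g)\|^{\bar\beta}\|g\|^{1-\bar\beta}.$$
With respect to $\lambda_X$, the operators $g\mapsto\mathcal E_P(\rho g)$ and $K$ have kernels
$$\frac{p(x,z,d)\,p_0(x,d)}{p(z,d)\,p(x,d)}\qquad\text{and}\qquad\frac{p_0(x,z,d)}{p_0(z,d)}.$$
By the density bounds, these differ by at most $C\varepsilon$ in $L^2$. For a unit vector $g$ with $\Pi_kg=0$, we get $\|\mathcal E_P(\rho g)\|\le\tau_k+C\varepsilon$. This proves (8).

### A multiscale estimator of $h$

Take disjoint subsamples of sizes $n_1,\dots,n_J$, specified below, with empirical measures $\mathbb P_1,\dots,\mathbb P_J$. Set $\hat h_0=0$ and
$$\hat h_k=\hat h_{k-1}+\sum_{\sigma_i>\tau_k}\sigma_i^{-1}\,\mathbb P_k\{m(v_i)-\hat h_{k-1}v_i\}\,u_i .$$
We measure the error one direction at a time:
$$\eta_k=\sup_{\|g\|\le1}\big(E\langle\hat h_k-h,g\rangle^2\big)^{1/2}.$$
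Since $\hat h_k=\Pi_kh+\Pi_k(\hat h_k-h)$,
$$E\|\hat h_k\|^2\le C(1+N_k\eta_k^2).\tag{9}$$

Let $L_k=\sum_{\sigma_i>\tau_k}\sigma_i^{-1}u_i\otimes v_i$. Then $L_kK=\Pi_k$ and $\|L_k\|\le\tau_k^{-1}$. Using $b_P=K_Ph$ and $\Pi_k\hat h_{k-1}=\hat h_{k-1}$, we obtain
$$\begin{aligned}\langle\hat h_k-h,g\rangle={}&-\langle(I-\Pi_k)h,g\rangle-\langle\hat h_{k-1}-h,(K_P-K)^*L_k^*g\rangle\\&+(\mathbb P_k-P)\{m(L_k^*g)-\hat h_{k-1}L_k^*g\}.\end{aligned}$$
Bound the three terms by (8), (7) and (9), conditioning on the earlier subsamples for the last. This gives a constant $C_1\ge1$ such that $\eta_0\le C_1$ and, whenever $\tau_k\ge\varepsilon$,
$$\eta_k\le C_1\tau_k^{\bar\beta}+C_1\frac{\varepsilon}{\tau_k}\eta_{k-1}+\frac{C_1}{\tau_k}\Big(\frac{1+N_{k-1}\eta_{k-1}^2}{n_k}\Big)^{1/2}.\tag{10}$$
Choose
$$n_k=\big\lceil\tau_k^{-2-2\bar\beta}\big(1+64C_1^2N_{k-1}\tau_k^{2\bar\beta}\big)\big\rceil .$$
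Let $J$ be the largest positive integer with $\tau_J\ge4C_1\varepsilon$ and $n_1+\dots+n_J\le n/2$. If there is none, put $J=0$.

We show by induction that $\eta_k\le4C_1\tau_k^{\bar\beta}$ for $k\le J$. The induction hypothesis gives $\eta_{k-1}\le8C_1\tau_k^{\bar\beta}$. The three terms in (10) are then at most $C_1\tau_k^{\bar\beta}$, $2C_1\tau_k^{\bar\beta}$ and $C_1\tau_k^{\bar\beta}$, as required.

### The estimator of the target

Let $\hat\varphi$ be the average of $\psi_{\hat h_J,q}$ over the unused observations, of which there are at least $n/2$. Its conditional bias is
$$P\psi_{\hat h_J,q}-\varphi(P)=\langle a_P-K_P^*q,\ \hat h_J-h\rangle.$$
The vector $a_P-K_P^*q$ is nonrandom and has norm at most $C\varepsilon$ by (7). Together with (9), this yields
$$E(\hat\varphi-\varphi(P))^2\le C\varepsilon^2\tau_J^{2\bar\beta}+C(1+N_J\tau_J^{2\bar\beta})/n.\tag{11}$$
For fixed $\varepsilon$ and large $n$, the index $J$ is constant and $\tau_J\le8C_1\varepsilon$. Letting $n\to\infty$ completes the proof of (b).

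Under the hypotheses of (c), $N_k\le C\tau_k^{-2\bar\beta}$. For $\beta\ge1$ this is automatic, because $K$ is Hilbert–Schmidt. It follows that $n_1+\dots+n_k\le C\tau_k^{-2-2\bar\beta}$. Maximality of $J$ then gives
$$\tau_J\le C\max(\varepsilon,n^{-1/(2+2\bar\beta)}).$$
Hence $\varepsilon\tau_J^{\bar\beta}\le C(\varepsilon^{1+\bar\beta}+n^{-1/2})$, and (11) bounds the risk by the same order. Using the better of $\hat\varphi$ and the constant estimator proves (c). ∎

## 6. Scores and derivatives

For admissible densities, quadratic mean differentiability with score $s$ is equivalent to
$$(p_t-p_0)/t\to sp_0\quad\text{in }L^2(\lambda).\tag{12}$$
Indeed, this quotient is $(\sqrt{p_t}-\sqrt{p_0})/t$ multiplied by $\sqrt{p_t}+\sqrt{p_0}$. Under either condition, the multiplier is bounded above and below and converges in measure to $2\sqrt{p_0}$.

Define $\dot K_s,\dot a_s,\dot b_s$ as we defined $K_P,a_P,b_P$, with the signed measure $sP_0$ in place of $P$. Under (M2) they depend linearly and continuously on $s$. Conditions (C1) and (C2) become
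$$\dot b_s-\dot K_sh\in\overline{\operatorname{ran}K},\qquad\dot a_s-\dot K_s^*q\in\overline{\operatorname{ran}K^*},\tag{13}$$
and $P_0(s\psi_{h,q})$ equals
$$\gamma(s;h,q):=\langle\dot a_s,h\rangle+\langle\dot b_s,q\rangle-\langle\dot K_sh,q\rangle .$$

Call $s$ an *interaction score* if $sp_0=1\{D=d\}p_0(d)p_0(x|d)p_0(z|d)\Delta(x,z)$, where $d$ is nondegenerate and $\Delta$ is square integrable and doubly centred. For such a score, $\dot K_s=\Delta$ and $\dot a_s=\dot b_s=0$. With these values, (13) and $\gamma$ make sense without (M2).

### Proof of Theorem 3: necessity

Take a path with score $s$ and any sequence $t\downarrow0$. Along a subsequence, $h_t:=h_{P_t}^\dagger$ converges weakly to some $h$. Since $Kh_t=b_{P_t}-(K_{P_t}-K)h_t\to r$, we have $Kh=r$.

The ratios $p_t(x|d)/p_0(x|d)$ are uniformly bounded and tend to $1$ in measure. So $h_t$ multiplied by their square roots also converges weakly to $h$. Weak lower semicontinuity shows that $h$ has norm at most $C_h$ at each level.

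For $v\in\ker K^*$, the primal equation at $P_t$ gives
$$\langle(b_{P_t}-r)-(K_{P_t}-K)h_t,\ v\rangle=0.$$
Divide by $t$ and use (12) to obtain (C1).

If $C_q<\infty$, the same argument along a further subsequence gives $q$ and (C2). Otherwise take $q=q_{P_0}^\dagger$. By (1), the difference quotient of $\varphi$ converges to $\gamma(s;h,q)$ along the subsequence.

### Proof of Theorem 3: sufficiency

Let $(h,q)$ be compatible with $s$. We construct a path with score $s$ and derivative $\gamma(s;h,q)$.

For an interaction score, the construction changes only one level and preserves the margins. In that case it needs neither (M1), nor (M2), nor any assumption on the other levels.

At idle levels, replace $h$ and $q$ by zero. This preserves compatibility, since $\dot a_s$ and $\dot b_s$ vanish there. It also preserves $\gamma$, by (C1) with $v=q1\{D=d\}$. Zero solves both equations at these levels for every admissible law, so no corrections are needed there.

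**An approximate path.** Fix a small $\epsilon>0$. Below, $t$ is sufficiently small depending on $\epsilon$, and constants do not depend on $\epsilon$ or $t$.

The solutions $h_\epsilon=(1-\epsilon)h+\epsilon h_{P_0}^\dagger$ and $q_\epsilon=(1-\epsilon)q+\epsilon q_{P_0}^\dagger$ satisfy the norm constraints strictly. Choose a bounded mean-zero $s_\epsilon$ within $\epsilon$ of $s$, taking an interaction score if $s$ is one. Write $\dot K,\dot a,\dot b$ for the objects attached to $s_\epsilon$. The kernel $\dot K$ is bounded. So are $\dot a$ and $\dot b$, by (M1) or because they vanish. The tilted law $(1+ts_\epsilon)P_0$ has
$$K_t=K+t\dot K,\qquad a_t=\alpha+t\dot a,\qquad b_t=r+t\dot b.$$

By (13), there is $k\in\mathbb H$ with $\|\dot b-\dot Kh_\epsilon-Kk\|\le C\epsilon$. Take $k=0$ on the levels that need no correction. Put $h_t=h_\epsilon+tk$. Its residual is
$$y_t=b_t-K_th_t=t(\dot b-\dot Kh_\epsilon-Kk)-t^2\dot Kk.$$
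Call a family of functions *small* if its $L^2$ norm is at most $C\epsilon t$ and its sup norm tends to zero with $t$. Then $y_t$ is small. It stays small if $h_t$ is changed by $O(\epsilon t)$ in $L^2$, because $K_t$ maps $L^2$ boundedly into $L^\infty$.

We now make the equations exact, one nondegenerate level at a time. At such a level, $h$ and $q$ are nonconstant.

**The case $C_q<\infty$.** Define $q_t$ and a small residual $x_t=a_t-K_t^*q_t$ in the same way. Add a constant of size $O(\epsilon t)$ to $q_t$ so that $\langle x_t,1\rangle=0$. The two quantities
$$\langle y_t,1\rangle=\langle b_t,1\rangle-\langle K_t^*1,h_t\rangle,\qquad\langle y_t,q_t\rangle-\langle x_t,h_t\rangle=\langle b_t,q_t\rangle-\langle a_t,h_t\rangle$$
are $O(\epsilon t)$. The pair $(K_t^*1,a_t)$ converges to the linearly independent pair $(1,\alpha)$. Hence a change of $h_t$ of size $O(\epsilon t)$ makes both quantities zero.

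Lemma 5, applied to the families $(1,h_t)$ and $(1,q_t)$, now gives a small doubly centred kernel $\Delta$ with $\Delta h_t=y_t$ and $\Delta^*q_t=x_t$. After adding $\Delta$, both equations hold exactly. By Lemma 6, a further change of $L^2$ size at most $t^2$ makes the block finite rank while preserving both solutions.

**The case $C_q=\infty$.** Add a constant of size $O(\epsilon t)$ to $h_t$ so that $\langle y_t,1\rangle=0$. Apply Lemma 5 to the families $(1,h_t)$ and $(1)$, and then Lemma 6 as above. This gives a finite-rank block $K'$ with $K'h_t=b_t$ and $K'1=K_t1$.

It remains to solve the dual equation. The pair $(K_t1,b_t)$ converges to $(1,r)$ and so is linearly independent. Choose $q'$ with
$$\langle K'1,q'\rangle=\langle a_t,1\rangle,\qquad\langle b_t,q'\rangle=\langle a_t,h_t\rangle.$$
Then $x=a_t-K'^*q'$ is bounded and orthogonal to $1$ and $h_t$. Choose a bounded unit vector $v$ orthogonal to $1$, $q'$ and $\operatorname{ran}K'$. Add the doubly centred kernel $\delta\,v\otimes x$, with $\delta>0$ small enough to preserve admissibility and to give sup norm at most $t^2$. The function $h_t$ remains a primal solution, and $q'+v/\delta$ is a dual solution.

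**Conclusion.** In both cases we obtain $P_t\in\mathcal P$ with the margins of the tilted law. The strict norm bounds for $h_\epsilon$ and $q_\epsilon$ give $P_t\in\mathcal M_0$ for small $t$. By the construction and (1),
$$\Big\|\frac{p_t-p_0}{t}-sp_0\Big\|_2+\Big|\frac{\varphi(P_t)-\varphi(P_0)}{t}-\gamma(s;h,q)\Big|\le C\epsilon .$$
Let $\epsilon=\epsilon(t)$ tend to zero sufficiently slowly. By (12), this gives the required path. ∎

### Proof of Corollary 4

(a) Work at the given level, with block $E$, and use interaction scores. Let $h^\dagger,q^\dagger$ be the minimum-norm solutions. Let $\alpha^\circ,h^\circ,q^\circ$ be the centred versions of $\alpha,h^\dagger,q^\dagger$. All three are nonzero. Take a unit vector $u\in\ker E$. It is orthogonal to $1$ and $h^\dagger$, and it need not be bounded.

Suppose $C_q=\infty$. Take the score with $\dot K_s=(E\alpha^\circ)\otimes u$. For small $\theta$, the pair $(h^\dagger+\theta u,q^\dagger)$ is compatible with $s$, and $\gamma=-\pi\theta\|\alpha^\circ\|^2$. Paths with the same score thus have different derivatives.

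Suppose $C_q<\infty$, and take a unit vector $v\in\ker E^*$. We use an infinitesimal form of the rotation in [GR]:
$$\dot K_{s_\theta}=v\otimes h^\circ+q^\circ\otimes u+\theta\,v\otimes u,\qquad h=h^\dagger-\frac{\|h^\circ\|^2}{\theta}u,\qquad q=q^\dagger-\frac{\|q^\circ\|^2}{\theta}v.$$
Then
$$\dot K_{s_\theta}h=-\theta^{-1}\|h^\circ\|^2q^\circ\in\overline{\operatorname{ran}E},\qquad\dot K_{s_\theta}^*q=-\theta^{-1}\|q^\circ\|^2h^\circ\in\overline{\operatorname{ran}E^*}.$$
So the pair is compatible with $s_\theta$ for all large $\theta$, and $\gamma=\pi\|h^\circ\|^2\|q^\circ\|^2/\theta$. The score is affine in $\theta$ and the derivative is not. No linear functional of the score can represent the derivative.

(b) Consider the contribution of each level to $\gamma(s;h,q)$, for a compatible pair. If $\mathcal E_d$ is injective, then $h=h^\dagger$ there, and (C1) allows $q$ to be replaced by $q^\dagger$. If $C_q<\infty$ and $\mathcal E_d^*$ is injective, then $q=q^\dagger$ there, and (C2) allows $h$ to be replaced by $h^\dagger$. Idle levels contribute zero. By Theorem 3, every path has derivative $P_0(s\psi_{h^\dagger,q^\dagger})$, which is bounded and linear in $s$.

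(c) The primal solution is unique and (C2) is vacuous. The claim is the first assertion of Theorem 3. ∎
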